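\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\PV}{\mathbf{P}}
\newcommand{\EV}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Critical excited random walks]{Critical excited random walks\\ with summable cookie stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study excited random walks on the integers in i.i.d.\ environments whose expected total drift per site is $\delta=1$. Instead of bounding the number of cookies, we assume only that their drifts are absolutely summable in mean. The walk is then governed by a scale function $\phi$ which solves an explicit linear delay equation. It is recurrent if and only if $\phi$ is unbounded, and in that case the depth and the duration of an excursion have tails $c/\phi(n)$ and $c/\phi(\sqrt n)$. We also treat the transient critical case and prove a process-level limit theorem for the time spent below zero. For bounded stacks we sharpen the $1/\ln n$ asymptotics of Dolgopyat and Kosygina to local limit theorems which are exact to all orders in $1/\ln n$.
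\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Model description}
An excited random walk (ERW) on $\IZ$ is a nearest neighbor walk whose bias at a site depends on the number of its earlier visits there. The biases are stored in stacks of ``cookies'' $\omega_x=(\omega_x(i))_{i\ge1}\in[0,1]^{\IN}$, $x\in\IZ$, chosen according to a law $\IP$. Given $\omega$, toss independent coins $\eta_x(i)\in\{0,1\}$ with success probabilities $\omega_x(i)$. On its $i$-th visit to $x$ the walk $X$ steps right if $\eta_x(i)=1$ and left otherwise. We write $P_x$ for the law of the walk started at $x$, averaged over $\omega$. Put $d_i=2\omega_0(i)-1$. Throughout the paper we assume the following.
\begin{itemize}
\item[(IID)] The stacks $\omega_x$, $x\in\IZ$, are i.i.d.
\item[(WEL)] $\IP(\omega_0(i)>0\ \forall i)>0$ and $\IP(\omega_0(i)<1\ \forall i)>0$.
\item[(SUM)] $\IE\sum_{i\ge1}|d_i|<\infty$.
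\end{itemize}
The last condition says just that the expected drifts
\[
\delta_x:=\IE\sum_{1\le i\le x}d_i\quad(x\ge0),\qquad \delta:=\IE\sum_{i\ge1}d_i
\]
are defined by an absolutely convergent integral. Much of the literature, surveyed in \cite{KZ13}, makes the stronger assumption
\begin{itemize}
\item[($\mathrm{BD_M}$)] $d_i=0$ a.s.\ for all $i>M$.
\end{itemize}
Reflection changes the sign of $\delta$, so we state the results for $\delta\ge0$. We call the walk recurrent if it a.s.\ returns to its starting point infinitely often.

\subsection{Excursions from the origin}
Let $T_k=\inf\{n\ge0:X_n=k\}$ and $T^r_0=\inf\{n\ge1:X_n=0\}$. Under ($\mathrm{BD_M}$) the walk is recurrent exactly when $|\delta|\le1$ \cite{KZ08}, and for $\delta\neq1$ its excursions to the right have polynomial tails \cite{KZ14}. The critical case is the subject of the following result.

\begin{theorem}[\cite{DK}, Theorem 1.3]\label{dk}
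Assume {\rm($\mathrm{BD_M}$)} and $\delta=1$. Then for some $c\in(0,\infty)$
\[
P_1(T_n<T_0)\sim\frac{c}{\ln n},\quad P_1(T_0>n)\sim\frac{2c}{\ln n},\quad P_0(T_0^r>n)\sim\frac{2c\,\IE[\omega_0(1)]}{\ln n}.
\]
\end{theorem}

Less is known for unbounded stacks. If all $d_i\ge0$, recurrence is again equivalent to $\delta\le1$ \cite{Z05}. Periodic and finite-state Markovian stacks are treated in \cite{KOS,KP}, and stacks whose height satisfies a tail bound in \cite{Ch}. Letterhos \cite{Le} considers deterministic elliptic stacks for which $\sum d_i$ converges. For $\delta=1$ he proves recurrence when $\delta-\delta_n=o(1/\ln n)$, and he constructs a transient example. Thus $\delta$ alone does not determine the critical behavior.

We now define a function which does. For $x\ge1$ let $S(x)$ be the number of successes before the $\lfloor x\rfloor$-th failure in the sequence $(\eta_0(i))_{i\ge1}$. For an increasing, locally Lipschitz $f$ put
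\[
b_f(x)=E\big[(f(x/2)-f(S(x)))_+\big]=\int_0^{x/2}f'(u)P(S(x)\le u)\,du .
\]
The \emph{scale function} $\phi$ is the $C^1$ function with $\phi(x)=x$ on $[0,1]$ and
\begin{equation}\label{ode}
x\phi''(x)+\delta_x\phi'(x)=b_\phi(x)\quad\text{for a.e.\ }x>1 .
\end{equation}
Let $s$ solve the same problem with right-hand side $0$. Thus
\[
s'(x)=\exp\Big(-\int_1^x\frac{\delta_v}{v}\,dv\Big),\qquad x\ge 1.
\]
In terms of $g=\phi'/s'$, equation \eqref{ode} reads
\begin{equation}\label{volt}
g(x)=1+\int_1^x\frac{b_\phi(y)}{y\,s'(y)}\,dy .
\end{equation}
Since $b_\phi(y)$ involves $\phi$ only on $[0,y/2]$, this determines $\phi$ by quadratures, one dyadic interval at a time. The effect of the delay term is measured by
\[
J:=\int_1^\infty\frac{b_s(y)}{y\,s'(y)}\,dy .
\]
Finally, let $h(n)=P_1(T_n<T_0<\infty)$ and $h(x)=h(\lceil x\rceil)$.

\begin{theorem}\label{main}
Let $\delta=1$. Then $h$ is slowly varying and
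\begin{equation}\label{dur}
P_1(n<T_0<\infty)\sim h(\sqrt n),\qquad P_0(n<T_0^r<\infty)\sim\IE[\omega_0(1)]\,h(\sqrt n).
\end{equation}
\begin{itemize}
\item[(a)] If $\phi(\infty)=\infty$, the walk is recurrent and $h(n)\sim c/\phi(n)$ for some $c\in(0,\infty)$.
\item[(b)] If $\phi(\infty)<\infty$, then $X_n\to\infty$ a.s.\ and $h(n)\asymp\phi(\infty)-\phi(n)$.
\item[(c)] The nondecreasing function $\phi'/s'$ is bounded if and only if $J<\infty$. In that case $\phi$ may be replaced by $s$ in {\rm(a)} and {\rm(b)}, and in {\rm(b)} we have $h(n)\sim c\,(s(\infty)-s(n))$ for some $c\in(0,\infty)$. A sufficient condition for $J<\infty$ is
\begin{equation}\label{suff}
\sum_{i\ge1}\IP(\omega_0(i)<\kappa)\,\frac{s(i)}{i\,s'(i)}<\infty\quad\text{for some }\kappa\in(0,1).
\end{equation}
\end{itemize}
\end{theorem}

Here $\asymp$ means that the ratio stays between two positive constants. The theorem completes the recurrence criterion for summable stacks.

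\begin{corollary}\label{crit}
Let $\delta\ge0$. The walk is recurrent if $\delta<1$, or if $\delta=1$ and $\phi(\infty)=\infty$. In all other cases $X_n\to\infty$ a.s.
\end{corollary}

\begin{remark}\label{logm}
Condition \eqref{suff} holds for bounded stacks, for deterministic stacks, for nonnegative cookies, and whenever the $\omega_0(i)$ are bounded away from $0$.

Suppose that $\sum_i\IE|d_i|\ln i<\infty$. Then $\sum_k|1-\delta_k|/k<\infty$, so $xs'(x)$ has a finite positive limit. Since $\IP(\omega_0(i)<1/4)\le2\IE|d_i|$, condition \eqref{suff} holds as well. Hence the conclusions of Theorem~\ref{dk} remain true. For nonnegative cookies this moment condition is also necessary: without it $xs'(x)\to\infty$, and therefore $h(n)\ln n\to0$.
\end{remark}

\begin{example}\label{ex1}
Take a deterministic stack with $\delta_k=1-\beta/\ln k$ for large $k$. Then $xs'(x)\sim C(\ln x)^\beta$. The walk is recurrent if and only if $\beta\ge-1$, and
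\[
h(n)\sim c\,(\ln n)^{-|1+\beta|}\quad(\beta\ne-1),\qquad h(n)\sim c/\ln\ln n\quad(\beta=-1).
\]
\end{example}

\begin{example}
The delay term in \eqref{ode} cannot be dropped. Let $N\ge0$ be an integer random variable with $\IP(N=0)>0$ and $\IP(N>k)=2/\ln k-2/\ln(k+1)$ for large $k$. Let the stack consist of $N$ cookies equal to $0$, then $m$ cookies equal to $(1+d)/2$, and then fair coins. Here $m\in\IN$ and $d\in(0,1)$ satisfy $md=1+\IE N$.

Then $\delta_k=1+2/\ln k+O(1/k)$, so $xs'(x)\sim C/\ln^2x$ and $s(\infty)<\infty$. On the other hand, $b_\phi(x)\ge\frac12\IP(N\ge x)\ge c/(x\ln^2x)$. By \eqref{volt}, $g(x)\ge c\ln x$, so $\phi(\infty)=\infty$ and the walk is recurrent. The deterministic stack $(\IE\,\omega_0(i))_{i\ge1}$ has the same $\delta_k$ and gives a transient walk. Thus even the whole sequence $(\delta_k)$ does not determine recurrence.
\end{example}

In the setting of Theorem~\ref{dk} we can go much further. Let $\gamma_E$ be Euler's constant and
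\[
\Psi(x)=\int_0^\infty\frac{e^{-xu}}{\pi^2+\ln^2u}\,du\sim\frac1{x\ln^2x}\qquad(x\to\infty).
\]

\begin{theorem}\label{local}
Assume {\rm($\mathrm{BD_M}$)} and $\delta=1$. There are $c,a_1\in(0,\infty)$ such that, with $a_2=4e^{2\gamma_E}a_1^2$,
\begin{align}
P_1(T_n<T_0<T_{n+1})&=c\,a_1\Psi(a_1n)+O(n^{-2}),\label{loc1}\\
P_1(T_0=2n-1)&=2c\,a_2\Psi(a_2n)+O(n^{-3/2}),\label{loc2}\\
P_0(T^r_0=2n)&=2c\,\IE[\omega_0(1)]\,a_2\Psi(a_2n)+O(n^{-11/10}).\label{loc3}
\end{align}
\end{theorem}

Summing over $n$ gives the three tails of Theorem~\ref{dk} up to polynomially small errors. Their complete expansions in powers of $1/\ln n$ therefore depend only on $c$, $a_1$ and $\IE[\omega_0(1)]$. The function $\Psi$ also describes hitting times of planar random walks \cite{U}.

\subsection{Occupation times}
Let $A_n^-=\#\{0\le i\le n:X_i<0\}$. Under ($\mathrm{BD_M}$) and $\delta=1$, the ratio $\ln A_n^-/\ln n$ converges in law to a uniform variable on $[0,1]$ \cite[Theorem 1.9(a)]{DK}. We extend this to all recurrent critical walks and to several times at once. Let $\Pi$ be a Poisson process on $(0,\infty)$ with intensity $dt/t$, and let $Z(t)=\max(\Pi\cap(0,t])$.

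\begin{theorem}\label{occ}
Let $\delta=1$ and $\phi(\infty)=\infty$. Suppose that $n_j=n_j(r)$ satisfy $\phi(\sqrt{n_j})/r\to t_j\in(0,\infty)$ as $r\to\infty$, for $1\le j\le m$. Then under $P_0$
\[
\Big(r^{-1}\phi\big(\textstyle\sqrt{A^-_{n_j}}\,\big)\Big)_{j\le m}\Rightarrow(Z(t_j))_{j\le m}.
\]
In particular, $\phi(\sqrt{A_n^-})/\phi(\sqrt n)$ converges in law to a uniform variable on $[0,1]$.
\end{theorem}

Under the moment condition of Remark~\ref{logm}, the finite-dimensional distributions of $(\ln A^-_{\lfloor n^t\rfloor}/\ln n)_{t>0}$ thus converge to those of $Z$. In Example~\ref{ex1} with $\beta>-1$, the limit law of $\ln A_n^-/\ln n$ is $\mathrm{Beta}(1+\beta,1)$.

\begin{remark}
The local asymptotics are proved only for bounded stacks. For a transient walk with $J=\infty$ we obtain only the order of $h$. We do not treat stacks that violate (SUM), such as the conditionally convergent stacks of \cite{Le} or the general Markovian stacks of \cite{KP}. Nor do we extend the scaling limits in \cite[Theorem 1.9(b),(c)]{DK}.
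\end{remark}

\subsection{Organization of the paper}
Section~\ref{bp} restates Theorem~\ref{main} in terms of a branching process, following \cite{BS,KZ08,KZ14,DK}. The restated theorem is proved in Section~\ref{pf} with Lyapunov functions. This method goes back to Lamperti \cite{La} and was applied to ERW in \cite{KOS,Le}. Perturbing a scale function by an integrable drift is a device from \cite{DKW}. The additional difficulty here is that the jumps have only a first moment, and the downward ones contribute at leading order.

Theorem~\ref{occ} is proved in Section~\ref{pocc} and Theorem~\ref{local} in Section~\ref{ploc}. The latter proof iterates generating functions, as is done in \cite{BS,Ca}, and then uses singularity analysis \cite{FO}. Three technical lemmas are proved in the Appendix. Karamata's theorem and Potter's bounds \cite[Sections 1.5--1.6]{BGT} are used freely. Constants $c,C$ may change from line to line.

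\section{Connection with branching processes}\label{bp}

Let $S_x(m)$ be the number of successes before the $m$-th failure at site $x$, with $S_x(0)=0$. By (SUM), $\omega_x(i)\to1/2$, so successes have frequency $1/2$ at every site. Define
\[
V_0=k,\qquad V_j=S_j(V_{j-1}),\quad j\ge1 .
\]
Under the averaged measure $V$ is a Markov chain absorbed at $0$, and it is nondecreasing in $k$. We denote its law by $\PV_k$ and write $Lf(x)=Ef(S(x))-f(x)$. Put
\begin{gather*}
\tau_n=\inf\{j\ge0:V_j\ge n\},\quad\sigma_n=\inf\{j\ge0:V_j\le n\},\quad\theta_n=\tau_n\wedge\sigma_0,\\
\Sigma=\sum_{j\ge0}V_j,\qquad p(n)=\PV_1(\tau_n<\sigma_0),\qquad q(n)=\PV_n(\sigma_0<\infty).
\end{gather*}
The process $V^-$ is built in the same way from the sites $-1,-2,\dots$, with successes and failures exchanged. It is a copy of $V$ for the reflected environment. Let $\Sigma_k^+$ and $\Sigma^-_k$ be the total progenies of $V$ and $V^-$ started from $k$.

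We use the standard pathwise correspondence (see \cite{KZ08,KZ14,ABO}). The process $V$ started from $k$ dies out if and only if the first $k$ excursions to the right of $0$ generated by the same coins are finite. In that case $V_j$ counts their steps from $j$ to $j+1$, and their total duration is $2\Sigma^+_k$. In particular, for $X_0=V_0=1$ we have $\{T_0<\infty\}=\{\sigma_0<\infty\}$, and on this event
\begin{equation}\label{corr}
\max_{n<T_0}X_n=\sigma_0,\qquad T_0=2\Sigma-1 .
\end{equation}
By (WEL), $p(n)>0$ and $P(S(n)=0)>0$ for every $n$. Hence for every $\ell$
\begin{equation}\label{vis}
\sup_k\EV_k\#\{j:1\le V_j\le\ell\}<\infty,\quad\text{and}\quad V_j\to\infty\text{ a.s.\ on }\{\sigma_0=\infty\}.
\end{equation}

\begin{theorem}\label{tbp}
Let $\delta=1$. Then $p$ and $q$ are slowly varying, and
\begin{equation}\label{tails}
\PV_1(n<\sigma_0<\infty)\sim\PV_1(n^2<\Sigma<\infty)\sim p(n)q(n).
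\end{equation}
If $\phi(\infty)=\infty$, then $q\equiv1$ and $\phi(n)p(n)$ has a limit in $(0,\infty)$. If $\phi(\infty)<\infty$, then $q(n)\asymp\phi(\infty)-\phi(n)$. If in addition $J<\infty$, then $q(n)/(s(\infty)-s(n))$ has a limit in $(0,\infty)$.
\end{theorem}

The next two lemmas hold for every $\delta$. The first is proved in Appendix~\ref{appA}.

\begin{lemma}\label{step}
There is a locally Lipschitz function $\rho$ on $[1,\infty)$ with
\[
\rho(x)\ge x^{-1/4},\qquad|x\rho'(x)|\le\rho(x),\qquad\int_1^\infty\rho(x)\frac{dx}{x}<\infty,
\]
such that for $x\in\IN$, $\xi=S(x)-x$ and $B=\{|\xi|<x/2\}$,
\begin{gather*}
|E[\xi;B]-\delta_x|\le\rho(x),\qquad|E[\xi^2;B]-2x|\le x\rho(x),\\
E[\xi^2;B,|\xi|>x^{2/3}]\le x\rho(x),\qquad P(B^c)\le\rho(x)/x,\\
P(S(x)\ge y)\le\rho(y)/y\ \ (y\ge 3x/2),\qquad|\delta_y-\delta_x|\le\rho(x)\ \ (x/2\le y\le2x).
\end{gather*}
Moreover, $E\xi\to\delta$ as $x\to\infty$.
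\end{lemma}

Note that $\rho(x)\to0$. Let $x\ge8$, let $f'$ be Lipschitz on $[x/2,3x/2]$, and suppose that $|f'|$ and $x|f''|$ are at most $\Lambda$ there. Taylor's formula and Lemma~\ref{step} give
\begin{equation}\label{tay}
E[f(S(x))-f(x);B]=\delta_xf'(x)+x\vartheta+O(\Lambda\rho(x)),
\end{equation}
where $\vartheta$ lies between the essential infimum and supremum of $f''$ on
\[
I_x=[x-x^{2/3},x+x^{2/3}].
\]
For $0<\gamma\le1/2$, integration of the tail bound in Lemma~\ref{step} gives
\begin{equation}\label{up}
E[S(x)^\gamma;S(x)\ge3x/2]=o(x^{\gamma-1}).
\end{equation}

\begin{lemma}\label{exit}
{\rm(a)} $\PV_x(V_j\notin[x/2,2x]\text{ for some }j\le k)\le Ck/x$.

{\rm(b)} If $\delta>0$, then $P(\Sigma_k^->n^2)\le Ck/n$ and $P(\Sigma^-_k<\eps k^2)\le C\eps$ for all $k,n\in\IN$ and $\eps>0$.
\end{lemma}

\begin{proof}
(a) Take a smooth $f$ with $0\le f\le1$, $f(1)=0$ and $f=1$ off $(1/2,2)$. By \eqref{tay}, the function $f(\cdot/x)$ satisfies $|Lf(\cdot/x)|\le C/x$ on $[x/2,2x]$. Apply optional stopping.

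(b) Outside a finite set the mean increment of $V^-$ is at most $-\delta/2$. By \eqref{vis} and optional stopping, its expected lifetime is at most $Ck$, and it reaches level $n$ with probability at most $Ck/n$. This gives the first bound. The second follows from (a) applied to $V^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, given Theorem~\ref{tbp}]
By \eqref{corr} and \eqref{tails}, $h\sim pq$ is slowly varying and the first relation in \eqref{dur} holds. Conditioning on the first step gives
\begin{equation}\label{first}
P_0(T_0^r=n+1)=\IE[\omega_0(1)]P_1(T_0=n)+\IE[1-\omega_0(1)]P_{-1}(T_0=n).
\end{equation}
By Lemma~\ref{exit}(b), $P_{-1}(T_0\ge n)=O(n^{-1/2})$. The second relation follows.

All left excursions are finite. If $q\equiv1$, so are all right excursions, and the walk is recurrent. Suppose that $q(n)\to0$. Then a.s.\ some right excursion is infinite. During it no site is visited infinitely often, because every site has infinitely many failures. Hence $X_n\to\infty$. Also $p(n)\to1-q(1)\ge p(k)(1-q(k))$, which is positive for large $k$. This proves (a) and (b).

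Since $g$ is nondecreasing and $g\ge1$, we have $b_s\le b_\phi\le g\,b_s$. By \eqref{volt},
\[
1+J\le g(\infty)\le e^J .
\]
Together with Theorem~\ref{tbp}, this proves (c) except for the sufficiency of \eqref{suff}.

Let $n=\lfloor x\rfloor$. If at least $n/4$ of the first $n$ cookies are $\ge\kappa$, then $S(n)\le\kappa n/8$ has conditional probability at most $e^{-cn}$. Otherwise more than $n/4$ of the cookies with index in $(n/2,n]$ are $<\kappa$. Split the integral defining $b_s(x)$ at $\kappa x/16$ and use Markov's inequality:
\[
b_s(x)\le C\rho(x)s'(x)+s(x)\Big(e^{-cn}+\frac4n\sum_{n/2<i\le n}\IP(\omega_0(i)<\kappa)\Big).
\]
Since $s(x)/(xs'(x))$ is slowly varying, \eqref{suff} implies $J<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crit}]
Let $\delta<1$ and $0<\gamma<\min(1/2,1-\delta)$. By \eqref{tay} and \eqref{up}, $f(x)=x^\gamma$ satisfies $Lf\le0$ outside a finite set. By \eqref{vis}, $V$ dies out a.s. The same argument applies to $V^-$ whenever $\delta>-1$. This settles $0\le\delta<1$.

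Let $\delta>1$, and let $\tilde S_x(k)$ count the failures at $x$ before the $k$-th success. Then $S_x(m)\ge k$ if and only if $1+\tilde S_x(k)\le m$. Iterating, we get $\PV_1(V_n\ge1)=P(Y_n=1)$, where $Y_0=1$ and $Y_j=1+\tilde S_j(Y_{j-1})$. The mean increment of $Y$ tends to $1-\delta<0$, and $Y$ can jump from any state to $1$. By Foster's criterion, $1$ is a positive recurrent aperiodic state, so $q(1)<1$. The martingale $q(V_j)$ tends to $0$ on $\{\sigma_0=\infty\}$, so $q(n)\to0$. As above, $X_n\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{tbp}}\label{pf}

In this section $\delta=1$.

\begin{lemma}\label{slow}
The functions $p$ and $q$ are slowly varying. For all $k,n\in\IN$,
\begin{equation}\label{green}
\EV_k\sum_{j<\theta_n}V_j^{-1/2}\le C\big(1+\sqrt n\,\PV_k(\tau_n<\sigma_0)\big).
\end{equation}
Consequently $\EV_k\theta_n\le Cn$ and $\EV_1\theta_n\le Cnp(n)$. Moreover,
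\begin{equation}\label{over}
\EV_1\big[V_{\tau_n}^{1/2};\,\tau_n<\sigma_0,\,V_{\tau_n}>2n\big]=o(\sqrt n\,p(n)).
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\gamma\le1/2$. By \eqref{tay}, as $y\to\infty$,
\begin{align*}
E(S(y)\wedge2y)^\gamma-y^\gamma&=(\gamma^2+o(1))y^{\gamma-1},\\
E(S(y)\vee\tfrac y2)^{-\gamma}-y^{-\gamma}&=(\gamma^2+o(1))y^{-\gamma-1}.
\end{align*}
So there is $\ell=\ell(\gamma)$ such that $f(y)=(y\wedge2n)^\gamma$ satisfies $Lf(y)\ge\gamma^2y^{\gamma-1}/2$ for $\ell<y<n$. Stopping at $\tau_n\wedge\sigma_\ell$ gives
\[
x^\gamma\le\ell^\gamma+(2n)^\gamma\,\PV_x(\tau_n<\sigma_0),\qquad \ell<x<n.
\]
Take $n=2x$, let $x\to\infty$ and then $\gamma\to0$. We get $\PV_x(\tau_{2x}<\sigma_0)\to1$. By monotonicity $p(x)\ge p(2x)\ge p(x)\PV_x(\tau_{2x}<\sigma_0)$, so $p$ is slowly varying.

Similarly, for large $x$ the process $(V_j\vee x/2)^{-\gamma}$ is a bounded submartingale until time $\sigma_x$. It tends to $0$ on $\{\sigma_x=\infty\}$. Hence $\PV_{2x}(\sigma_x<\infty)\ge4^{-\gamma}$. Since $q(x)\ge q(2x)\ge\PV_{2x}(\sigma_x<\infty)q(x)$, the function $q$ is slowly varying.

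For \eqref{green}, take $\gamma=1/2$, stop $f(V_j)$ at $\theta_n$, and control the visits to $[1,\ell]$ by \eqref{vis}. The bounds on $\theta_n$ follow because $V_j<n$ for $j<\theta_n$ and $\sqrt n\,p(n)\to\infty$. Finally, the left side of \eqref{over} is at most $\EV_1\theta_n\cdot E[S(n)^{1/2};S(n)>2n]$. Apply \eqref{up}.
\end{proof}

The next lemma is the main step. It is proved in Appendix~\ref{appB}.

\begin{lemma}\label{lyap}
The derivative $\phi'$ is bounded, and $\phi$ is slowly varying if it is unbounded. There exist $x_0\in\IN$ and strictly increasing, locally Lipschitz functions $f_+,f_-,f_0$ on $[0,\infty)$, vanishing at $0$, with the following properties. The ratios $f_\pm'/\phi'$ and $f_0'/s'$ have limits in $(0,\infty)$, and for all integers $x>x_0$
\[
Lf_+(x)\le0\le Lf_-(x),\qquad Ef_0(S(x)\vee\tfrac x2)\le f_0(x).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{tbp}]
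\emph{Lower bound in \eqref{tails}.} Fix a large integer $\Lambda$ and put $m=\Lambda n$. By \eqref{over}, with probability $(1-o(1))p(m)$ we have $\tau_m<\sigma_0$ and $V_{\tau_m}\le2m$. By Lemma~\ref{exit}(a), the process then stays in $[m/2,4m]$ for $n$ more steps with probability at least $1-C/\Lambda$. In that case $\sigma_0>n$ and $\Sigma>n^2$. Afterwards it dies out with probability at least $q(4m)$. So both probabilities in \eqref{tails} are at least $(1-C/\Lambda-o(1))p(n)q(n)$.

\emph{Upper bound in \eqref{tails}.} Now put $m=\lceil n/\Lambda\rceil$. Both events in \eqref{tails} are contained in
\[
\{\tau_m<\sigma_0<\infty\}\cup\{\theta_m>n,\ \sigma_0<\infty\}.
\]
The first of these has probability at most $p(m)q(m)\sim p(n)q(n)$. By Potter's bound, $q(y)\le Cq(m)(m/y)^{1/2}$ for $1\le y\le m$. By \eqref{green}, the second event has probability at most
\[
\frac1n\EV_1[\theta_m;\sigma_0<\infty]=\frac1n\EV_1\sum_{j<\theta_m}q(V_j)\le\frac{Cm}{n}p(m)q(m).
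\]
Letting $\Lambda\to\infty$ proves \eqref{tails}.

\emph{The case $\phi(\infty)=\infty$.} The functions $f_\pm$ are asymptotically proportional to $\phi$, and so are slowly varying. By \eqref{over} and Potter's bound,
\[
\EV_1f_\pm(V_{\theta_n})\sim f_\pm(n)p(n).
\]
On the other hand,
\[
0\le\EV_1f_+(V_{\theta_n})=f_+(1)+\EV_1\sum_{j<\theta_n}Lf_+(V_j).
\]
By \eqref{vis}, the positive terms have a finite expected sum up to time $\sigma_0$. Apply monotone convergence to the positive and negative terms separately. The right side then has a finite limit. Hence $\phi(n)p(n)$ converges to a finite limit. In particular $p(n)\to0$, so $q(1)=1$. Since $1-q(1)\ge p(k)(1-q(k))$, we get $q\equiv1$.

To see that the limit is positive, choose $x>x_0$ with $P(S(1)=x)>0$. For $n>x$, stopping $f_-(V_j)$ at $\tau_n\wedge\sigma_{x_0}$ gives
\[
\EV_1f_-(V_{\theta_n})\ge P(S(1)=x)\,\EV_xf_-(V_{\theta_n})\ge P(S(1)=x)\,(f_-(x)-f_-(x_0))>0 .
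\]

\emph{The case $\phi(\infty)<\infty$.} Put $t_\pm=f_\pm(\infty)-f_\pm\asymp\phi(\infty)-\phi$. Until time $\sigma_{x_0}$, the process $t_-(V_j)$ is a supermartingale and $t_+(V_j)$ is a submartingale. Both are bounded and tend to $0$ on $\{\sigma_{x_0}=\infty\}$. Therefore, for $x>x_0$,
\[
\frac{t_+(x)}{t_+(0)}\le\PV_x(\sigma_{x_0}<\infty)\le\frac{t_-(x)}{t_-(x_0)} .
\]
Since $q(x_0)\PV_x(\sigma_{x_0}<\infty)\le q(x)\le\PV_x(\sigma_{x_0}<\infty)$, we obtain $q\asymp\phi(\infty)-\phi$.

Suppose also that $J<\infty$. Then $t_0=f_0(\infty)-f_0$ is asymptotically proportional to the slowly varying function $s(\infty)-s$, and $q\asymp t_0$. For $\ell>x_0$, the process $t_0(V_j\vee\ell/2)$ is a bounded submartingale until time $\sigma_\ell$. Hence for $x>\ell$
\[
q(x)\ge q(\ell)\PV_x(\sigma_\ell<\infty)\ge q(\ell)\,t_0(x)/t_0(\ell/2).
\]
Letting $x\to\infty$ and then $\ell\to\infty$ gives $\liminf q/t_0\ge\limsup q/t_0$.
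\end{proof}

\section{Proof of Theorem~\ref{occ}}\label{pocc}

In this section $\delta=1$ and $\phi(\infty)=\infty$.

\begin{lemma}\label{big}
As $k,n\to\infty$, both $\PV_k(\sigma_0>n\text{ and }\Sigma>n^2)$ and $\PV_k(\sigma_0>n\text{ or }\Sigma>n^2)$ equal $\min(1,\phi(k)/\phi(n))+o(1)$.
\end{lemma}

\begin{proof}
Let $n>k$ and $k'=\lfloor k/2\rfloor$. Monotonicity and \eqref{over} give
\[
p(k)\PV_k(\tau_n<\sigma_0)\le p(n)\le p(k')\big(\PV_k(\tau_n<\sigma_0)+o(1)\big),
\]
where $o(1)$ depends only on $k$. By Theorem~\ref{tbp},
\[
\PV_k(\tau_n<\sigma_0)=\min(1,\phi(k)/\phi(n))+o(1),
\]
and this is trivially true for $n\le k$ as well. By Lemma~\ref{exit}(a), the first probability in the lemma is at least $\PV_k(\tau_{\Lambda n}<\sigma_0)-C/\Lambda$. With $m=\lceil n/\Lambda\rceil$, the second is at most $\PV_k(\tau_m<\sigma_0)+\EV_k\theta_m/n$, and $\EV_k\theta_m\le Cm$. Use the slow variation of $\phi$ and let $\Lambda\to\infty$.
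\end{proof}

\begin{proof}[Proof of Theorem~\ref{occ}]
Put $k(u)=\lceil\phi^{-1}(ru)\rceil$. By slow variation, $\phi(k(u))/r\to u$, and $k(u)=o(k(v))$ for $u<v$. For $0<u<t$ let $\cE(u,t)$ be the event that $V$, started from $k(u)$, is alive in generation $k(t)$. All these events are defined with the same coins. Write $\approx$ between events whose symmetric difference has probability tending to $0$. By Lemma~\ref{big},
\begin{equation}\label{Eut}
P(\cE(u,t))\to u/t,\qquad\cE(u,t)\approx\{\Sigma^+_{k(u)}>k(t)^2\}.
\end{equation}
The events $\cE(u,t)$ increase in $u$ and decrease in $t$. So changing $u$ or $t$ by $\eps$ changes $\cE(u,t)$ by an event of probability $O(\eps)+o(1)$.

\emph{Step 1: the joint law of the events $\cE(u,t)$.} Let $0<v<u$. By Lemma~\ref{exit}(a), the process started from $k(u)$ lies in $[k(u)/2,2k(u)]$ in generation $k(v)$ with high probability. Start two more processes in generation $k(v)$, with $\lceil k(u)/2\rceil$ and $2k(u)$ particles. By Lemma~\ref{big}, each is alive in generation $k(t)$ with probability $u/t+o(1)$. By monotonicity, $\cE(u,t)\approx\cE'$ for an event $\cE'$ determined by the sites in $(k(v),k(t)]$.

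Let $0<u_0<\dots<u_l$, and take $v=u_{i-1}-\eps$ for each $i$. By (IID), the events $\cE(u_{i-1},u_i-\eps)$ are asymptotically independent. Letting $\eps\to0$, the same holds for the events $\cE(u_{i-1},u_i)$. For $i<j$, monotonicity gives
\[
\cE(u_i,u_j)\subset\bigcap_{i<a\le j}\cE(u_{a-1},u_a),
\]
and both sides have limiting probability $u_i/u_j$. Hence the indicators of finitely many events $\cE(u,t)$ converge jointly in law to those of the events $\{\Pi\cap(u,t]=\emptyset\}=\{Z(t)\le u\}$.

\emph{Step 2: comparison with the walk.} Let $\phi(\sqrt n)/r\to t$ and $0<u<t$. We claim that
\begin{equation}\label{claim}
\{\phi(\textstyle\sqrt{A_n^-})\le ru\}\approx\cE(u,t).
\end{equation}
Fix a small $\eps>0$. The statements below hold outside events of probability $o(1)$.

On $\cE(u-\eps,t+\eps)$ put $k=k(u-\eps)$. By \eqref{Eut}, $\Sigma_k^+>n$, so the $k$-th right excursion is not finished at time $n$. By the law of large numbers for the coins at $0$, at most $2k$ left excursions precede it. Lemma~\ref{exit}(b) gives $A_n^-\le2\Sigma^-_{2k}\le k(u-\eps/2)^2$.

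Off $\cE(u+\eps,t-\eps)$ put $k=k(u+\eps)$. Then $\Sigma_k^+\le k(t-\eps)^2=o(n)$. The first $\lfloor k/2\rfloor$ left excursions precede the $k$-th right one, and by Lemma~\ref{exit}(b) they take time $o(n)$. So they are finished by time $n$, and $A_n^-\ge\Sigma^-_{\lfloor k/2\rfloor}\ge k(u+\eps/2)^2$.

Letting $\eps\to0$ proves \eqref{claim}. Since $A_n^-\le n$ and $Z(t)<t$ a.s., Steps 1 and 2 prove the theorem.
\end{proof}

\section{Proof of Theorem~\ref{local}}\label{ploc}

Assume ($\mathrm{BD_M}$) and $\delta=1$. Let
\[
F(t)=\IE\prod_{i\le M}(1-d_it)=1-t+O(t^2),\qquad R_m(t)=E(1-t)^{S(m)} .
\]
Condition on the first $M$ coins. Each remaining failure is preceded by a geometric number of successes. Hence every $R_m$ is rational with no finite pole other than $-1$, and
\begin{equation}\label{gf}
R_m(t)=F(t)(1+t)^{-m}\qquad\text{for }m\ge M .
\end{equation}
We study $\psi(m)=\EV_m[z^{\sigma_0}w^{V_1+\dots+V_{\sigma_0}}]$ in two cases:
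\[
\text{(I)}\ \ w=1,\ z=\zeta;\qquad\qquad\text{(II)}\ \ z=1,\ w=\zeta .
\]
For $\zeta\in(0,1)$, the function $\psi$ is the unique bounded solution of
\begin{equation}\label{dir}
\psi(0)=1,\qquad\psi(m)=zE[w^{S(m)}\psi(S(m))],\quad m\ge1 .
\end{equation}
For $|y|\le1/10$ define
\[
y_0=y,\qquad t_j=1-wy_j,\qquad y_{j+1}=\frac1{1+t_j},\qquad c_j=z^j\prod_{i<j}F(t_i).
\]
A superscript $\circ$ denotes the value at $z=w=1$. With $a=1/(1-y)$ we have $t_j^\circ=1/(a+j)$. Since $F(t)(1+t)=1+O(t^2)$, there is an analytic function $\alpha$ such that
\begin{equation}\label{alpha}
c_j^\circ=\frac{\alpha(y)}{j+1}+O\big((j+1)^{-2}\big).
\end{equation}
For a rational function $R$ with no finite pole other than $-1$, put
\[
\cS_R=\sum_{j\ge0}c_jR(t_j).
\]
For real $\zeta<1$ close to $1$, the sum $\sum_j|c_j|$ converges uniformly in $y$. Set
\begin{align*}
&\text{(I)}&\Delta&=|1-\zeta|,&\ell&=\ln\tfrac1{1-\zeta};\\
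&\text{(II)}&\Delta&=|1-\zeta|^{1/2},&\ell&=\tfrac12\ln\tfrac1{1-\zeta}+\ln2+\gamma_E .
\end{align*}
The next lemma is proved in Appendix~\ref{appC}. We write $[y^k]$ for the $k$-th Taylor coefficient at $y=0$.

\begin{lemma}\label{series}
As a function of $\zeta$, each $[y^k]\cS_R$ extends meromorphically to a neighborhood of $\{|\zeta|\le1\}\setminus\{1\}$. It also extends analytically to a sector $\{|\arg(1-\zeta)|\le3\pi/4,\ 0<|1-\zeta|<r_0\}$. In this sector, uniformly in $|y|\le1/10$,
\[
\cS_R=\alpha(y)R(0)\,\ell+\sum_{j\ge0}\Big(c_j^\circ R(t_j^\circ)-\frac{\alpha(y)R(0)}{j+1}\Big)+O(\Delta|\ell|).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{local}]
\emph{Step 1: a finite linear system.} Let $\zeta<1$ be real and close to $1$. For $0\le k<M$ put
\[
U_k(m)=[y^k]\sum_jc_jy_j^m .
\]
These functions are bounded in $m$, because $|y_j|\le1$. For $m\ge M$, formula \eqref{gf} gives $zc_jE(wy_j)^{S(m)}=c_{j+1}y_{j+1}^m$. The sum therefore telescopes, and
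\[
U_k(m)-zE[w^{S(m)}U_k(S(m))]=[y^k]y^m=0,\qquad m\ge M .
\]
For $1\le m<M$, let $\cM_{mk}$ denote the left side of this identity, and put $\cM_{0k}=U_k(0)$. Let $\cM'$ be the $M\times M$ matrix $\cM$ with row $0$ replaced by $(U_k(1)-U_k(0))_k$. If $\det\cM\ne0$, some linear combination of the $U_k$ solves \eqref{dir}. Cramer's rule then gives
\begin{equation}\label{cramer}
\psi(1)-1=\det\cM'/\det\cM .
\end{equation}

We have $y_j^m=w^{-m}(1-t_j)^m$ and $E(wy_j)^{S(m)}=R_m(t_j)$, so Lemma~\ref{series} applies to all entries. The terms in $\ell$ cancel except in row $0$ of $\cM$, which equals $\ell\,([y^k]\alpha)_k+\text{const}+O(\Delta|\ell|)$. Every other row of $\cM$ or $\cM'$ is a constant vector plus $O(\Delta|\ell|)$. Hence
\[
\det\cM=D_1\ell+D_0+O(\Delta|\ell|^2),\qquad\det\cM'=D'+O(\Delta|\ell|).
\]
The constants $D_0,D_1,D'$ are real and are the same in cases (I) and (II).

\emph{Step 2: $D_1\ne0$.} Suppose not. Then some vector $v\neq0$ is annihilated by $([y^k]\alpha)_k$ and by the limits of rows $1,\dots,M-1$. Put
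\[
u(m)=\sum_{k<M}v_k\,[y^k]\sum_{j\ge0}c_j^\circ\big((y_j^\circ)^m-1\big).
\]
The numbers $y_j^\circ$ and $j/(j+1)$ differ by $O((j+1)^{-2})$, and both have modulus at most $1-c/(j+1)$. So their $m$-th powers differ by $O(1/(j+1))$, uniformly in $m$. By \eqref{alpha}, the $j$-th term equals
\[
\frac{\alpha(y)}{j+1}\Big(\Big(\frac j{j+1}\Big)^m-1\Big)+O\big((j+1)^{-2}\big).
\]
The first part is annihilated by $v$, so $u$ is bounded.

Define a signed kernel $Q$ by $\sum_nQ(m,n)y^n=F(1-y)(2-y)^{-m}$ for all $m\ge0$. Its rows sum to $1$ and decay exponentially. Telescoping gives $u-Qu=v$, where $v$ is extended by $0$. By \eqref{gf}, $Lu(m)=0$ for $m\ge M$. By the choice of $v$, the same holds for $1\le m<M$. Also $u(0)=0$, and $V$ dies out a.s. Hence $u\equiv0$, and so $v=0$, a contradiction.

\emph{Step 3: coefficients.} By \eqref{cramer} and Lemma~\ref{series}, $\psi(1)$ extends meromorphically across $\{|\zeta|=1\}\setminus\{1\}$. It is bounded in the unit disc, so it has no poles on this arc. Thus for some $r>0$ it is analytic on $\{|\zeta|\le1+r,\ |\arg(1-\zeta)|\le3\pi/4\}\setminus\{1\}$. With $c=-D'/D_1$ and $\kappa=D_0/D_1$, as $\zeta\to1$ in this region,
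\[
\psi(1)=1-\frac c{\ell+\kappa}+O(\Delta).
\]
In case (II) the same expansion holds for $w\psi(1)=\EV_1w^\Sigma$.

Compute the $n$-th coefficient by Cauchy's formula along the boundary of this region, as in \cite{FO}. The part of the contour away from $1$ contributes an exponentially small amount. On the two rays from $1$, the term $O(\Delta)$ contributes $O(n^{-2})$ in case (I) and $O(n^{-3/2})$ in case (II). For the main term, collapse the rays onto the cut $\zeta=1+u$, $0<u<r_1$, with $r_1$ small. On its upper side $\ln\frac1{1-\zeta}=-\ln u+i\pi$. In case (I) we get
\[
\PV_1(\sigma_0=n)=c\int_0^{r_1}\frac{(1+u)^{-n-1}\,du}{(\kappa-\ln u)^2+\pi^2}+O(n^{-2})=c\,e^\kappa\Psi(e^\kappa n)+O(n^{-2}).
\]
Here $c>0$, since otherwise $\PV_1(\sigma_0>n)$ could not be positive and slowly varying. In case (II),
\[
\frac c{\ell+\kappa}=\frac{2c}{\ln\frac1{1-\zeta}+2\kappa+2\ln2+2\gamma_E},
\]
and the same computation applies. By \eqref{corr}, this proves \eqref{loc1} and \eqref{loc2} with $a_1=e^\kappa$.

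\emph{Step 4: left excursions.} By \eqref{first}, it remains to show that $P(\Sigma_1^-=n)=O(n^{-11/10})$. In this step all notation refers to $V^-$, whose drift parameter is $-1$. For this value, \cite[Theorem 1.1]{KZ14} states that $n^2\PV_1(\sigma_0\ge n)$ has a finite limit. Combined with Lemma~\ref{exit}(a), this gives $\PV_1(\tau_x<\sigma_0)\le Cx^{-2}$.

The total progeny is strictly increasing in the starting value, so $\sum_k\PV_k(\Sigma=m)\le1$ for every $m$. For $y>M$, the variable $S(y)$ is the sum of $S(M)$ and $y-M$ independent geometric variables. Therefore
\[
\PV_y(\Sigma=m)=\sum_kP(S(y)=k)\,\PV_k(\Sigma=m-y)\le\max_kP(S(y)=k)\le Cy^{-1/2}.
\]
With $x=\lceil n^{9/20}\rceil$, the strong Markov property at $\tau_x$ yields
\[
\PV_1(\Sigma=n)\le\PV_1(\sigma_0>n/x)+Cx^{-1/2}\PV_1(\tau_x<\sigma_0)\le Cn^{-11/10}.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{step}}\label{appA}

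Generate the steps from one site as follows. Given $\omega$, let $\varsigma_i$, $i\ge1$, be independent, with $\varsigma_i=\operatorname{sign}d_i$ with probability $|d_i|$ and $\varsigma_i=0$ otherwise. If $\varsigma_i\ne0$, the $i$-th step is $\varsigma_i$. Otherwise it is the next unused increment of an independent simple symmetric random walk. This gives the correct law. By (SUM), $K=\sum_i|\varsigma_i|$ has finite mean.

Let $\nu=2x+\xi\ge x$ be the index of the $x$-th left step. Write $\xi=W+D$, where $D=\sum_{i\le\nu}\varsigma_i$, so that $|D|\le K$. Given $\varsigma$, the variable $W$ is the simple random walk at a stopping time. This time equals $2x+W+O(K)$ and is at most the time of the walk's $x$-th left step. Wald's identities and Burkholder's inequality give
\[
E[W\mid\varsigma]=0,\qquad E[W^2\mid\varsigma]=2x+O(K),\qquad E[W^4\mid\varsigma]\le Cx^2 .
\]
In particular $E\xi=ED\to\delta$ by dominated convergence. Put
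\[
\rho_0(x)=x^{-1/4}+E\min(K^2/x,\,x)+\sum_{x/2-1\le i\le3x}\IE|d_i| .
\]
We check the stated bounds with $C\rho_0$ in place of $\rho$. The bound on $\delta_y-\delta_x$ is clear.

Let $G=\{K\le x/4\}$. Then $xP(G^c)+x^{-1}E[K^2;G]\le C\rho_0(x)$. On $G\cap B^c$ we have $|W|\ge x/4$ and $|\xi|\le2|W|$. Hence $E[|\xi|^r;G\cap B^c]\le Cx^{r-2}$ for $r=0,1,2$. This bounds $P(B^c)$ and allows us to replace $B$ by $G$ in the moment estimates.

We have $E[\xi;G]=E[D;G]$, and $\nu\le3x$ on $B$. Therefore
\[
|E[\xi;G]-\delta_x|\le xP(G^c)+\sum_{x<i\le3x}\IE|d_i|+xP(G\cap B^c)\le C\rho_0(x).
\]
Since $E[|W|\mid\varsigma]\le C\sqrt x$, we also have
\begin{gather*}
E[\xi^2;G]=2xP(G)+O\big(\sqrt x\,EK+E[K^2;G]\big),\\
E[\xi^2;G,|\xi|>x^{2/3}]\le4E[W^2;|W|>x^{2/3}/2]+4E[K^2;G]\le Cx\rho_0(x).
\end{gather*}
For $y\ge3x/2$,
\[
P(S(x)\ge y)\le P(K\ge y/6)+P(|W|\ge y/6)\le C\rho_0(y)/y .
\]

Finally, $\sum_{k\ge0}\min(K^22^{-k},2^k)\le CK$. So the suprema $r_k$ of $\rho_0$ over $[2^k,2^{k+1})$ are summable. The function
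\[
\rho(x)=C\sum_{k\ge0}r_k\min(2^k/x,\,x/2^k),
\]
with $C$ large, has all the required properties.\qed

\section{Proof of Lemma~\ref{lyap}}\label{appB}

Write $b=b_\phi$. All arguments $x$ below are large.

\emph{Step 1: regularity of $\phi$.} Since $S$ is nondecreasing and $P(S(y)\le y/2)\le C\rho(y)/y$,
\begin{equation}\label{bmon}
b(y)\le b(x)+\frac{C\rho(y)}{y}\int_{x/2}^{y/2}\phi'(u)\,du,\qquad y\ge x .
\end{equation}
Because $g$ is nondecreasing, $\phi'(u)\le C\phi'(y)$ for $y/4\le u\le y$. Hence $b(x)\ge b(y)-C\rho(y)\phi'(y)$ for $x\in[y/2,y]$. Inserting this in \eqref{volt} gives $\phi'(y)\ge c\,(b(y)-C\rho(y)\phi'(y))$. Therefore
\begin{equation}\label{reg}
b(y)\le C\phi'(y),\qquad|y\phi''(y)|\le C\phi'(y).
\end{equation}

Next, \eqref{ode} can be written as
\begin{equation}\label{flux}
(v\phi'(v))'=b(v)+(1-\delta_v)\phi'(v).
\end{equation}
Let $y\ge x$ and $\Lambda=\max_{[x/2,y]}\phi'$. By \eqref{bmon}, the right side of \eqref{flux} is at most $b(x)+\Lambda/2$ on $[x,y]$. Integrating, we get $\phi'\le\phi'(x)+b(x)+\Lambda/2$ on $[x,y]$. By \eqref{reg}, $\Lambda\le C\phi'(x)$. Thus $\phi'$ is bounded, and
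\[
m(x):=\int_x^\infty\phi'(y)\rho(y)\frac{dy}y=o(\phi'(x)).
\]
If $\phi$ is unbounded, integrate \eqref{flux} and use $b(v)\le C\phi(v)\rho(v)/v$. Dominated convergence gives $x\phi'(x)=o(\phi(x))$, so $\phi$ is slowly varying.

\emph{Step 2: definition of $f_\pm$.} We fix a large $\lambda$ and then a large $x_1$, with $\lambda\rho\le1/2$ on $[x_1,\infty)$. The constants $C$ below depend on neither. Let
\[
\chi(x)=\exp\Big(-\lambda\int_1^{x\vee1}\rho(v)\frac{dv}v\Big),
\]
which decreases to a positive limit. Put $u_\pm=\phi'$ on $[0,x_1)$, and for $x\ge x_1$ put
\[
u_+(x)=\phi'(x+x^{3/4})-2m(x),\qquad u_-(x)=\phi'(x-x^{3/4}).
\]
Define $f_\pm(x)=\int_0^x\chi^{\pm1}u_\pm$. By \eqref{reg} and $\rho(x)\ge x^{-1/4}$,
\begin{equation}\label{upm}
u_+=(1+O(\rho))\phi'-2m,\qquad u_-=(1+O(\rho))\phi'\qquad\text{on }[x_1,\infty).
\end{equation}
So $f'_\pm/\phi'$ have finite positive limits. We may assume that $u_\pm/\phi'$ and $\delta_x$ lie in $[3/4,5/4]$ on $[x_1,\infty)$.

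Let $x\ge2x_1$ be an integer. Functions written without an argument are evaluated at $x$. We split $Lf_\pm(x)$ into three parts.

\emph{Step 3: the event $B$.} For $y\in I_x$ we have $y-y^{3/4}\le x\le y+y^{3/4}$. By \eqref{bmon},
\[
b(y+y^{3/4})\le b+C\rho\phi',\qquad b(y-y^{3/4})\ge b-C\rho\phi' .
\]
Also $m'(y)=O(\rho\phi'/x)$. By \eqref{ode}, \eqref{reg} and Lemma~\ref{step}, for a.e.\ $y\in I_x$,
\[
xu_+'(y)\le b-\delta_x\phi'+C\rho\phi',\qquad xu_-'(y)\ge b-\delta_x\phi'-C\rho\phi' .
\]
Moreover,
\[
f_\pm''(y)=\chi(y)^{\pm1}\big(u_\pm'(y)\mp\lambda\rho(y)u_\pm(y)/y\big),\qquad\chi(y)=(1+O(x^{-1/3}))\chi .
\]
Apply \eqref{tay} with $\Lambda=C\chi^{\pm1}\phi'$, and use \eqref{upm}:
\begin{align*}
E[f_+(S)-f_+;B]&\le\chi\,\big(b-\tfrac32m+(C-\lambda/4)\rho\phi'\big),\\
E[f_-(S)-f_-;B]&\ge\chi^{-1}\big(b-(C-\lambda/4)\rho\phi'\big).
\end{align*}

\emph{Step 4: the event $\xi\ge x/2$.} Its contribution to $Lf_-$ is nonnegative. By Lemma~\ref{step}, its contribution to $Lf_+$ is at most
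\[
\frac\rho x\big(f_+(3x/2)-f_+(x)\big)+\int_{3x/2}^\infty f_+'(y)\frac{\rho(y)}y\,dy\le\chi\,\big(C\rho\phi'+\tfrac54m\big).
\]

\emph{Step 5: the event $\xi\le-x/2$.} Its contribution to $Lf_\pm$ equals $-b_{f_\pm}+O(\chi^{\pm1}\rho\phi')$. For $v\ge x_1$,
\[
\chi(2v)/\chi(v)\le e^{-\lambda\rho(v)/2}\le1-\lambda\rho(v)/4 .
\]
So if $\lambda$ is large, then for $x_1\le v\le x/2$
\begin{equation}\label{absorb}
\chi(v)(1-C\rho(v))\ge\chi,\qquad(1+C\rho(v))/\chi(v)\le1/\chi .
\end{equation}
By \eqref{upm} and the second inequality, $b_{f_-}\le b/\chi$.

For $f_+$ we must also bound the term $m$ in \eqref{upm}. Let $\pi(v)=P(S(x)\le v)$. This function is nondecreasing and $\pi(x/2)\le\rho/x$. Since $\lambda\rho\le1/2$, we have $\int_{x_1}^v\chi(y)\,dy\le2v\chi(v)$. By Fubini's theorem,
\[
\int_{x_1}^{x/2}\chi(v)m(v)\pi(v)\,dv\le2\int_{x_1}^{x/2}\chi(v)\phi'(v)\rho(v)\pi(v)\,dv+\rho\,\chi(x/2)\,m(x/2).
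\]
The last term is at most $C\chi\rho\phi'$. By \eqref{upm} and the first inequality in \eqref{absorb},
\[
b_{f_+}\ge\int_0^{x/2}\chi(v)\phi'(v)\big(1-C\rho(v)\mathbf 1_{\{v\ge x_1\}}\big)\pi(v)\,dv-C\chi\rho\phi'\ge\chi\,(b-C\rho\phi').
\]

Adding Steps 3--5 gives $\pm Lf_\pm(x)\le\chi^{\pm1}(C-\lambda/4)\rho\phi'$, which is negative for large $\lambda$.

To obtain $f_0$, construct $f_+$ with $(\phi,b)$ replaced by $(s,0)$. The bounds of Step 1 are immediate for $s$, because $s'$ is eventually decreasing and $xs''=-\delta_xs'$. Steps 3 and 4 apply unchanged. Step 5 is not needed, since $f_0(S\vee x/2)\le f_0(x)$ on $\{\xi\le-x/2\}$.\qed

\section{Proof of Lemma~\ref{series}}\label{appC}

\emph{Case {\rm(I)}.} Factor $F(t)=\prod_{r\le M}(1-\lambda_rt)$, where $\sum_r\lambda_r=1$. For $j\ge j_0$ with $j_0$ large, $c_j^\circ R(t_j^\circ)=C(y)A(a+j)$, where $C(y)$ is analytic and
\[
A(x)=R(1/x)\prod_{r\le M}\frac{\Gamma(x-\lambda_r)}{\Gamma(x)}=\frac{R(0)}x+\frac{A_2}{x^2}+O(|x|^{-3}).
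\]
By Stirling's formula, this expansion holds in a half-plane $\operatorname{Re}x\ge x_2>0$. By Laplace inversion, $A(x)=\int_0^\infty e^{-xu}k(u)\,du$ with $k(u)=R(0)+O(ue^{x_2u})$. Take $j_0\ge x_2+1$. Then
\[
\sum_{j\ge j_0}z^jA(a+j)=z^{j_0}\int_0^\infty\frac{e^{-(a+j_0)u}k(u)}{1-ze^{-u}}\,du ,
\]
and the right side is analytic in $\mathbb C\setminus[1,\infty)$.

The numerator equals $R(0)e^{-u}+O(ue^{-u/2})$. In the sector we have $|1-ze^{-u}|\ge c(\Delta+u\wedge1)$. So the integral equals $R(0)\ell+\text{const}+O(\Delta|\ell|)$. Letting $z\uparrow1$ along the real axis and using \eqref{alpha} identifies the coefficients as stated.

\emph{Case {\rm(II)}: continuation.} Let $\cK f(y)=F(1-wy)f(1/(2-wy))$ and $f(y)=R(1-wy)$. Then $\cS_R=\sum_j\cK^jf$.

For $|w|\le1$ and $w\ne1$, the second iterate of $y\mapsto1/(2-wy)$ maps the closed unit disc into the open one. Indeed, $|y_1|=1$ forces $y_1=1$, and then $|y_2|=1$ forces $w=1$. This property persists on a connected neighborhood of $\{|w|\le1\}\setminus\{1\}$. There $\cK^2$ is an analytic family of compact operators on the Hardy space $H^2$ of the disc.

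For real $w<1$ near $1$, the $t_j$ converge to $\sqrt{1-w}$ uniformly in $|y|\le 1$, and $0<F(\sqrt{1-w})<1$. So $\cK^2$ has spectral radius less than $1$ for such $w$. The analytic Fredholm theorem \cite[Theorem VI.14]{RS} says that if $I-\cK^2$ is invertible at one point, then its inverse is meromorphic. Hence $\cS_R=(I-\cK^2)^{-1}(f+\cK f)$ is meromorphic in $w$.

\emph{Case {\rm(II)}: asymptotics.} Put $\eps=\sqrt{1-w}$ and $\beta=\operatorname{artanh}\eps$, so that $|\arg\eps|\le3\pi/8$ and $|\eps|=\Delta$. The recursion $t_{j+1}=(t_j+\eps^2)/(1+t_j)$ is solved by
\[
t_j=\eps\coth(\beta(a'+j)),\qquad a'=\beta^{-1}\operatorname{artanh}(\eps/t_0)=a+O(\Delta^2).
\]
For small $\Delta$ we have $|\arg\beta(a'+j)|\le7\pi/16$. Hence
\[
|t_j-t_j^\circ|\le C\min(\Delta^2(j+1),\Delta).
\]
Let $G(x)=\beta/\sinh(\beta x)$. The addition formula for $\sinh$ gives $c_j=k_j\pi_j$, where
\[
k_j=\frac{G(a'+j)}{G(a')},\qquad\pi_j=\prod_{i<j}F(t_i)(1+t_i)\cosh\beta .
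\]
At $w=1$ we have $k_j^\circ=a/(a+j)$, $\pi_j^\circ=\pi^\circ_\infty+O(1/(j+1))$ and $\alpha=a\pi_\infty^\circ$.

Since $F(t)(1+t)=1+O(t^2)$, each factor of $\pi_j$ differs from the corresponding factor of $\pi_j^\circ$ by $O(\Delta^2)$. So
\[
|\pi_jR(t_j)-\pi_j^\circ R(t_j^\circ)|\le C\Delta^2(j+1)e^{C\Delta^2j}.
\]
For $x$ on the segment between $j+1$ and $a'+j$, elementary bounds on $\sinh$ in a sector give
\begin{gather*}
|G(x)|\le Ce^{-c\Delta|x|}/|x|,\qquad|G(x)-1/x|\le C\min(\Delta^2|x|,1/|x|),\\
|G'(x)+x^{-2}|\le C\min(\Delta^2,|x|^{-2}).
\end{gather*}
Summing these estimates over $j$, we obtain
\begin{align*}
\cS_R&=\pi^\circ_\infty R(0)\sum_{j\ge0}k_j+\sum_{j\ge0}k_j^\circ\big(\pi_j^\circ R(t_j^\circ)-\pi_\infty^\circ R(0)\big)+O(\Delta),\\
\sum_{j\ge0}k_j&=a\sum_{j\ge1}G(j)+\sum_{j\ge0}\Big(k_j^\circ-\frac a{j+1}\Big)+O(\Delta).
\end{align*}
The convergence is locally uniform in $w$, so $\cS_R$ is analytic in the sector.

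Finally, $1/\sinh x-e^{-x}/x$ is analytic in the closed sector $|\arg x|\le7\pi/16$, where it decays exponentially together with its derivative. Its integral along any ray from $0$ in this sector equals $\ln2+\gamma_E$. Comparing a Riemann sum with this integral gives
\[
\sum_{j\ge1}G(j)=\sum_{j\ge1}\frac{e^{-\beta j}}j+\ln2+\gamma_E+O(\Delta)=\ell+O(\Delta).
\]
The last three identities combine to give the stated expansion.\qed

\end{document}
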